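# Signaling Games with Multiple Noisy Encoders: A Necessary and Sufficient Condition for Almost Full Revelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cheap talk game with several biased encoders, the decoder can learn the source exactly by comparing the messages, provided that the encoders observe the source without error. We ask whether this remains approximately true under small observation noise with full support. We settle the question for an i.i.d. Gaussian source observed in Gaussian noise, under quadratic criteria, in every dimension and for every number of encoders. The least distortion attainable at a Nash equilibrium vanishes with the noise if and only if the encoders do not all have the same nonzero bias vector. For a common bias, we give a positive lower bound that depends neither on the noise level nor on the number of encoders. For two different biases, we decouple the game by an orthogonal transformation and construct exact equilibria with one round of direct communication. Nonlinear policies are needed in general: with two encoders, linear equilibria attain vanishing distortion only when the biases are orthogonal.

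## 1 Introduction

When a decoder collects reports from encoders that share its objective, its estimation error vanishes as their observations become accurate. This need not happen when the encoders have objectives of their own. Crawford and Sobel (1982) showed that a single biased encoder must quantize a scalar source at a Nash equilibrium, even though its messages are costless. With two perfectly informed encoders the situation is very different. The decoder can meet any disagreement with an action that both encoders dislike, and full revelation becomes an equilibrium (Krishna and Morgan, 2001; Battaglini, 2002).

That argument uses the fact that honest encoders never disagree. Under observation noise with full support, every combination of messages in use has positive probability. The decoder's response to a disagreement is then fixed by Bayes' rule and cannot be chosen as a threat. Since noise is present whenever the encoders are sensors, forecasters or advisers, it matters whether the benefit of a second encoder survives it. In this paper, we answer this question for the quadratic Gaussian model.

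### 1.1 Preliminaries

There are $N\ge2$ encoders and one decoder. Encoder $i$ observes
$$\boldsymbol S_i=\boldsymbol M+\sigma\boldsymbol W_i ,$$
where $\sigma>0$ and $\boldsymbol M,\boldsymbol W_1,\dots,\boldsymbol W_N$ are independent standard Gaussian vectors in $\mathbb R^n$. The encoders simultaneously send messages $\boldsymbol Z_i=\gamma_i^e(\boldsymbol S_i)\in\mathbb R^n$, and the decoder takes the action $\boldsymbol U=\gamma^d(\boldsymbol Z_1,\dots,\boldsymbol Z_N)$. The costs of encoder $i$ and of the decoder are
$$c_i(\boldsymbol m,\boldsymbol u)=\|\boldsymbol m-\boldsymbol u-\boldsymbol b_i\|^2,\qquad c^d(\boldsymbol m,\boldsymbol u)=\|\boldsymbol m-\boldsymbol u\|^2 ,$$
where the bias vectors $\boldsymbol b_i$ are common knowledge.

Policies are Borel measurable. Encoders may randomize privately, although our constructions do not need this. When only finitely many messages are in use, the decoder treats any other message as a fixed one of them.

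A set of policies is a *Nash equilibrium* if no player can reduce its expected cost by changing its own policy. In equilibrium, $\boldsymbol U=\mathbb E[\boldsymbol M\mid \boldsymbol Z_1,\dots,\boldsymbol Z_N]$ almost surely. The *distortion* of an equilibrium is $D=\mathbb E\|\boldsymbol M-\boldsymbol U\|^2$, and $D^*(\sigma)$ denotes its infimum over all Nash equilibria.

**Definition 1.** *Almost full revelation* is possible if $D^*(\sigma)\to0$ as $\sigma\to0$.

**Definition 2.** A Nash equilibrium is *linear* if each $\gamma_i^e$ is a linear map.

We use the Poincaré–Miranda theorem (Miranda, 1940) in the following form. Let $f$ be a continuous map from a box $\prod_{j=1}^J[v_j^-,v_j^+]$ to $\mathbb R^J$. If, for every $j$, $f_j<0$ on the face $v_j=v_j^-$ and $f_j>0$ on the face $v_j=v_j^+$, then $f$ has a zero.

### 1.2 Literature Review

Cheap talk with two encoders goes back to Gilligan and Krehbiel (1989) and Krishna and Morgan (2001). Battaglini (2002) argued that the fully revealing equilibria of the scalar game are not robust to observation errors. For vector sources, he constructed a fully revealing equilibrium in which each encoder influences the action only orthogonally to its own bias. Battaglini (2004) extended this idea to Gaussian errors under an improper uniform prior. Levy and Razin (2007) showed that dependence between the dimensions can severely limit communication. Ambrus and Takahashi (2008) and Meyer, Moreno de Barreda and Nafziger (2019) studied perfectly informed encoders under restrictions on the action space.

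The closest work is that of Ambrus and Lu (2014). They obtain equilibria close to full revelation on large state spaces under two kinds of noise. In the first, each observation is exactly correct with high probability. In the second, it is continuously distributed on a small interval around the true state. We borrow from them the idea of letting a disagreement be read as evidence of a distant state. Lu (2017) showed that revelation is only partial if one demands robustness to a broad class of beliefs about the noise. To our knowledge, it has remained open whether almost full revelation is possible for a proper prior and additive noise with full support, and for which biases.

Our approach starts from Kazıklı, Gezici and Yüksel (2021), who study a single perfectly informed encoder. They describe equilibrium bins through the half-spaces determined by pairs of decoder actions, and they show that linear revelation must be orthogonal to the bias. They then rotate an i.i.d. Gaussian source so that the whole bias falls on one coordinate and the game splits into scalar games. We use this rotation in the opposite direction, to spread the *difference* of two biases over all coordinates.

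We also use two other known facts. Equilibrium bins far in a Gaussian tail have length close to twice the bias (Kazıklı et al., 2022). Under small noise, the switching point of a coordination game is determined by products of deviation losses (Carlsson and van Damme, 1993). The versions that we need are proved below.

### 1.3 Contributions

(i) We show that encoders with a common nonzero bias leave a distortion bounded away from zero, uniformly in $\sigma$ and $N$ (Theorem 1).

(ii) We give finitely many conditions on a noiseless quantizer that guarantee exact Nash equilibria for all small noise levels (Lemma 3).

(iii) We show that, with two encoders, linear equilibria yield almost full revelation if and only if the biases are orthogonal (Theorem 2).

(iv) We construct equilibria with arbitrarily small distortion for any two different biases (Theorem 3). This gives a complete characterization for all $n$ and $N$ (Theorem 4).

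## 2 Geometric Properties of Nash Equilibria

### 2.1 A Necessary Condition for Encoders with a Common Bias

An encoder can act as if its observation were slightly shifted. If all encoders do so, the effect is a shift of the source. For a common bias, the individual first-order conditions therefore add up to a condition in which the noise does not appear.

**Lemma 1.** *Let $\boldsymbol b_1=\dots=\boldsymbol b_N=\boldsymbol b$. At every Nash equilibrium, the error $\boldsymbol e=\boldsymbol M-\boldsymbol U$ satisfies*
$$\mathbb E\big[\boldsymbol M\|\boldsymbol e\|^2\big]=-2\big(I-\mathbb E[\boldsymbol e\boldsymbol e^T]\big)\boldsymbol b. \tag{1}$$

**Theorem 1.** *Let $\boldsymbol b_1=\dots=\boldsymbol b_N=\boldsymbol b\ne\boldsymbol 0$, and put $\log_+=\max\{\log,0\}$. For every $\sigma>0$ and every $N$,*
$$D^*(\sigma)\ \ge\ \frac{\|\boldsymbol b\|}{2\|\boldsymbol b\|+2\sqrt{\log_+\big(4(n+1)/\|\boldsymbol b\|\big)}}.$$

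See Appendix A for the proofs.

**Remark 1.** Without noise, two encoders with a common bias can reveal the source completely, so the least distortion is discontinuous at $\sigma=0$. Moreover, letting one encoder choose the action gives distortion $\|\boldsymbol b\|^2+n\sigma^2/(1+\sigma^2)$. For small $\|\boldsymbol b\|$ and sufficiently small $\sigma$, this is below the bound in Theorem 1. Delegation is then better than consulting any number of such encoders, as Dessein (2002) found for a single encoder.

### 2.2 Reduction to Scalar Games

**Lemma 2.** *Let $\mathcal O$ be an orthogonal matrix and fix $\sigma$. Suppose that, for each $j$, the scalar game with two encoders and biases $(\mathcal O\boldsymbol b_1)_j$ and $(\mathcal O\boldsymbol b_2)_j$ has a Nash equilibrium with distortion $D_j$. Then the original game has a Nash equilibrium with distortion $\sum_jD_j$. If $\boldsymbol b_1\ne\boldsymbol b_2$, then $\mathcal O$ can be chosen so that the two biases differ in every coordinate.*

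See Appendix B for a proof.

### 2.3 Sufficient Conditions for Quantized Equilibria

In this subsection, $n=1$ and $N=2$. We call the messages of encoder 1 *rows* and those of encoder 2 *columns*. The basic geometric fact is the identity
$$c_i(m,u)-c_i(m,u')=(u'-u)(2m-2b_i-u-u'). \tag{2}$$
Thus, of two distinct actions, the larger is preferred on a right half-line.

**Definition 3.** A *labeling* is a finite sequence of row–column pairs $\lambda_0,\dots,\lambda_J$, called *labels*, in which consecutive pairs differ. Given thresholds $t_1<\dots<t_J$, the bin $[t_j,t_{j+1})$ carries the label $\lambda_j$, where $t_0=-\infty$ and $t_{J+1}=\infty$. Write $\lambda_{j-1}=(r,c)$ and $\lambda_j=(r',c')$.

- Threshold $j$ is *single* for encoder 1 if $c=c'$, and single for encoder 2 if $r=r'$.
- Otherwise it is *joint*, and its *corners* are $(r',c)$ and $(r,c')$.

We require that every pair of a row and a column occurring in the sequence is either a label or a corner of exactly one threshold. A pair that is not a label is called a *free corner*.

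The action $u(r,c)$ of a label is the conditional mean of $M$ on the union of the bins carrying it. The action of a free corner is the threshold to which it belongs. At threshold $j$, we write
$$u=u(r,c),\qquad u'=u(r',c'),\qquad x=u(r',c),\qquad y=u(r,c').$$

If the threshold is single for encoder $i$, let $F_j=c_i(t_j,u)-c_i(t_j,u')$. If it is joint, let
$$\begin{aligned}A_1&=c_1(t_j,y)-c_1(t_j,u'),& B_1&=c_1(t_j,x)-c_1(t_j,u),\\ A_2&=c_2(t_j,x)-c_2(t_j,u'),& B_2&=c_2(t_j,y)-c_2(t_j,u),\end{aligned}$$
and let $F_j=A_1A_2-B_1B_2$. Here $A_i$ is the loss of encoder $i$ from deviating from the right label, and $B_i$ is its loss from deviating from the left label.

**Definition 4.** A threshold vector is *strict* if the following conditions hold.

**(S1)** For every bin and every $m$ in its closure, encoder $i$ strictly increases $c_i(m,\cdot)$ by changing its own component of the label. The only exception is a change to the neighboring label at a single threshold of encoder $i$. At every single threshold, $u<u'$.

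**(S2)** At a joint threshold, let encoder 2 send $c'$ with any probability $p\in[0,1]$ and $c$ otherwise. Then, at $m=t_j$, every row other than $r$ and $r'$ gives encoder 1 a strictly larger expected cost than the better of $r$ and $r'$. The same holds with the roles of the encoders exchanged.

**Lemma 3.** *Fix a labeling. Let $\mathcal T$ be a set of ordered threshold vectors that forms a compact box $\prod_j[v_j^-,v_j^+]$ in some linear coordinates $v$. Suppose that:*

*(a) $A_2,B_2>0$ on $\mathcal T$ at every joint threshold;*

*(b) for some continuous invertible matrix function $\Omega$ on $\mathcal T$ and every $j$, $(\Omega F)_j$ is negative on the face $v_j=v_j^-$ and positive on the face $v_j=v_j^+$;*

*(c) every zero of $F$ in $\mathcal T$ is strict.*

*Then, for every sufficiently small $\sigma$, there are $t\in\mathcal T$ and a Nash equilibrium of the following form. Encoder 1 sends the row of the bin containing $S_1$. Encoder 2 sends the column of the bin containing $S_2$, after each joint threshold has been moved by $O(\sigma)$.*

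See Appendix C for a proof. The equation $F_j=0$ simplifies when both corner actions are far away. Let
$$\bar b=\frac{b_1+b_2}{2},\qquad \Delta=b_1-b_2,\qquad \Psi(t,u,u')=(t-u-\bar b)^2-(t-u'-\bar b)^2 .$$

**Lemma 4.** *At a joint threshold, let $x-t_j\to\infty$ while $t_j-u$, $t_j-u'$ and $y-x$ stay bounded. Then, uniformly,*
$$\frac{F_j}{2(x-t_j)^2}=\Psi(t_j,u,u')-\Delta\,(y-x)+o(1). \tag{3}$$

See Appendix D for a proof.

**Remark 2.** By (3), the two encoders behave like a single encoder with bias $\bar b$ that pays a price $\Delta(y-x)$ for reporting the right bin. Suitable prices can offset the bias. For equal biases the price is zero, in agreement with Theorem 1.

## 3 Linear Nash Equilibria

It is natural to try first the policies in which each encoder reveals only directions orthogonal to its bias. Without noise, linear independence of the two biases suffices for full revelation (Battaglini, 2002). Under noise and a proper prior, much more is required.

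**Theorem 2.** *Let $N=2$ and $\sigma>0$.*

*(i) If $\boldsymbol b_1^T\boldsymbol b_2=0$, there is a linear Nash equilibrium with distortion $n\sigma^2/(1+\sigma^2)$.*

*(ii) If $\boldsymbol b_1^T\boldsymbol b_2\ne0$, every linear Nash equilibrium has distortion at least $1$.*

See Appendix E for a proof.

## 4 Almost Full Revelation

We now show that nonlinear policies remove the orthogonality requirement. We begin with a scalar source.

**Theorem 3.** *Let $n=1$, $N=2$ and $b_1\ne b_2$. For every $\varepsilon>0$ there is $\sigma_0>0$ such that, for every $\sigma\in(0,\sigma_0)$, there is a Nash equilibrium in deterministic policies with distortion less than $\varepsilon$.*

See Appendix F for a proof. The labeling used there has three parts, from left to right.

1. The *core* is a fine quantizer that carries almost all of the probability. Its thresholds need accurately chosen prices.
2. The *middle part* contains the corners of the core thresholds and supplies these prices. At each of its own thresholds, one adjacent action is at a distance of order $\Lambda$, where $\Lambda$ is large. A bounded error in a price then moves the threshold by only $O(1/\Lambda)$, so rough prices suffice.
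3. The *tail* supplies the rough prices and accommodates all remaining pairs. It needs no tuned prices of its own.

Combining the preceding results gives the main theorem.

**Theorem 4.** *Let $n\ge1$ and $N\ge2$. Almost full revelation is possible if and only if the vectors $\boldsymbol b_1,\dots,\boldsymbol b_N$ are not all equal to the same nonzero vector.*

The sufficiency part extends to correlated sources for generic biases.

**Corollary 1.** *Let $\boldsymbol M\sim\mathcal N(\boldsymbol 0,\Sigma)$ with $\Sigma$ positive definite. Suppose that, for some $i$ and $j$, $\Sigma$ has an orthonormal eigenbasis with no vector orthogonal to $\boldsymbol b_i-\boldsymbol b_j$. Then almost full revelation is possible.*

See Appendix G for the proofs.

**Remark 3.** Neither the sizes nor the directions of the biases matter in Theorem 4. Two encoders with large and almost equal biases suffice, whereas any number of encoders with the same small nonzero bias do not.

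**Remark 4.** The construction relies on very unlikely source values, and the resulting $\sigma_0$ is extremely small. We obtain no useful convergence rate. The argument also does not cover sources with bounded support.

## 5 Conclusion

We have determined when several biased encoders can reveal an i.i.d. Gaussian source almost completely under small Gaussian observation noise. The only obstruction is a common nonzero bias. Linear policies for two encoders suffice exactly when their biases are orthogonal, and nonlinear policies suffice for any two different biases. The optimal rate of convergence and the case of bounded sources remain open.

## Appendix A: Proofs of Lemma 1 and Theorem 1

Fix an equilibrium. For $\boldsymbol h=(\boldsymbol h_1,\dots,\boldsymbol h_N)$, let $J(\boldsymbol h)$ be the common expected cost of the encoders when each encoder $i$ applies its policy to $\boldsymbol S_i+\boldsymbol h_i$. A Gaussian change of measure gives
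$$J(\boldsymbol h)=\mathbb E\Big[\|\boldsymbol e-\boldsymbol b\|^2\prod_i\exp\Big(\frac{\boldsymbol h_i^T\boldsymbol W_i}{\sigma}-\frac{\|\boldsymbol h_i\|^2}{2\sigma^2}\Big)\Big].$$
Since $\boldsymbol U$ is a conditional mean of $\boldsymbol M$, it has moments of all orders. Hence $J$ is smooth. No encoder gains from shifting alone, so each partial gradient vanishes at $\boldsymbol 0$, and $\nabla J(\boldsymbol 0)=\boldsymbol 0$.

For a common shift $\boldsymbol v$, we may instead change the law of the source:
$$J(\boldsymbol v,\dots,\boldsymbol v)=\mathbb E\big[\|\boldsymbol e-\boldsymbol b-\boldsymbol v\|^2\exp(\boldsymbol v^T\boldsymbol M-\|\boldsymbol v\|^2/2)\big].$$
Differentiating at $\boldsymbol v=\boldsymbol 0$ and using $\mathbb E[\boldsymbol e]=\boldsymbol 0$ yields $\mathbb E[\boldsymbol M\|\boldsymbol e-\boldsymbol b\|^2]+2\boldsymbol b=\boldsymbol 0$. Expanding the square and using $\mathbb E[\boldsymbol M\boldsymbol e^T]=\mathbb E[\boldsymbol e\boldsymbol e^T]$ proves (1).

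Now let $\xi=-\boldsymbol b^T\boldsymbol M/\|\boldsymbol b\|$, which is standard Gaussian. By (1),
$$\mathbb E[\xi\|\boldsymbol e\|^2]\ge2\|\boldsymbol b\|(1-D).$$
For $a\ge0$, we have $\mathbb E(\xi-a)_+^2\le e^{-a^2/2}$. Also, $\mathbb E\|\boldsymbol e\|^4\le16\,\mathbb E\|\boldsymbol M\|^4\le16(n+1)^2$. The Cauchy–Schwarz inequality therefore gives
$$2\|\boldsymbol b\|(1-D)\le aD+\mathbb E[(\xi-a)_+\|\boldsymbol e\|^2]\le aD+4(n+1)e^{-a^2/4}.$$
For $a=2\sqrt{\log_+(4(n+1)/\|\boldsymbol b\|)}$, the last term is at most $\|\boldsymbol b\|$. Rearranging proves Theorem 1. ∎

## Appendix B: Proof of Lemma 2

Apply $\mathcal O$ to the source, the observations, the biases and the action. The costs are unchanged and are sums over coordinates. Variables belonging to different coordinates are independent.

Let encoders 1 and 2 and the decoder use the given scalar equilibrium in each coordinate. Let the other encoders send constant messages, which the decoder ignores. The action is then the conditional mean of the source. Its $j$th coordinate depends only on the $j$th coordinates of the messages, and observations in other coordinates act only as private randomization in the $j$th game. Hence no encoder can reduce any term of its cost.

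For the last claim, choose $\mathcal O$ to map $\boldsymbol b_1-\boldsymbol b_2$ to a multiple of $[1,\dots,1]^T$. ∎

## Appendix C: Proof of Lemma 3

**Step 1: Limiting actions.** Let encoder 2 use the threshold $t_j-\sqrt2\sigma z_j$ at each joint threshold. Here $|z_j|\le\bar z$ for a constant $\bar z$ chosen below. Every pair of messages has positive probability. Let $u^\sigma(r,c)$ be the corresponding conditional mean of $M$, which is the decoder's best response.

We claim that $u^\sigma\to u$ uniformly in $(t,z)$ as $\sigma\to0$. This is clear for labels. For a free corner $(r,c)$ of threshold $j$, consider the union of the bins with row $r$ and the union of the bins with column $c$. Their closures meet only at $t_j$. The pair $(r,c)$ is sent with probability at least a constant times $\sigma$.

If this pair is sent while $|M-t_j|>\delta$, then some $|W_i|$ exceeds a positive constant, depending on $\delta$, divided by $\sigma$. This event contributes an exponentially small probability and first moment. Hence $u^\sigma(r,c)\to t_j$.

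**Step 2: Indifference at the thresholds.** Put $\kappa=1/(1+\sigma^2)$. Given $S_1=s$, the pair $(M,S_2)$ is Gaussian with mean $(\kappa s,\kappa s)$. Its covariance does not depend on $s$ and is of order $\sigma^2$, and the variance of $S_2$ is $(1+\kappa)\sigma^2$. The same holds with the indices exchanged.

Let $H_{j,i}$ be the conditional expected cost to encoder $i$ of its left message minus that of its right message, evaluated at its own $j$th threshold. It is continuous in $(t,z)$. At a single threshold, $H_{j,i}\to F_j$ uniformly. At a joint threshold, let $p_j=\Phi(z_j)$, where $\Phi$ is the standard Gaussian distribution function. Then, uniformly,
$$H_{j,1}\to p_jA_1-(1-p_j)B_1,\qquad H_{j,2}\to(1-p_j)A_2-p_jB_2 .$$

Define $F_j^\sigma=H_{j,i}$ at single thresholds. At joint thresholds, define
$$F_j^\sigma=(A_2+B_2)H_{j,1}+(A_1+B_1)H_{j,2}.$$
The terms in $p_j$ cancel in the limit, so $F^\sigma\to F$ uniformly.

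By (a), we can choose $\bar z$ so that the limit of $-H_{j,2}$ is negative at $z_j=-\bar z$ and positive at $z_j=\bar z$. By (b), the Poincaré–Miranda theorem applies to $(\Omega F^\sigma,(-H_{j,2})_j)$ for small $\sigma$. Since $A_2+B_2>0$, all the $H_{j,i}$ vanish at the resulting point $(t^\sigma,z^\sigma)$.

**Step 3: Optimality at every observation.** Suppose that, along a sequence $\sigma\to0$, an encoder has a strictly better message than the prescribed one at some observation $s^\sigma$. By symmetry of the argument, let this be encoder 1. Pass to a subsequence along which both messages are fixed, $t^\sigma\to t$, and $s^\sigma\to m\in[-\infty,\infty]$. Then $F(t)=0$, so $t$ is strict by (c).

Suppose first that $m=\infty$. Encoder 2 then sends the column of the last bin with probability tending to one. By (S1) and (2), the action of that bin is strictly the largest in its column. By (2), the extra cost of the deviation, divided by $s^\sigma$, has a positive limit. This is a contradiction. The case $m=-\infty$ is the same.

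Now let $m$ be finite. If it is not a threshold at which the row changes, (S1) gives a contradiction. It remains to consider $m=t_j$, where the row changes from $r$ to $r'$. By (S1) and (S2), any third row is strictly worse in the limit than the better of $r$ and $r'$. It therefore suffices to show that the prescribed row is the better of these two.

Let
$$\psi(m,c)=c_1(m,u^\sigma(r,c))-c_1(m,u^\sigma(r',c)),\qquad H(s)=\mathbb E[\psi(M,Z_2)\mid S_1=s].$$
We know that $H(t_j^\sigma)=0$, and we must show that $H(s^\sigma)$ has the sign of $s^\sigma-t_j^\sigma$. Since $\psi$ is affine in $m$,
$$\frac{H'(s)}{\kappa}=\mathbb E[\partial_m\psi(M,Z_2)\mid S_1=s]+\sum_\tau f(\tau\mid s)\big[\psi(m_\tau,c_\tau^+)-\psi(m_\tau,c_\tau^-)\big].$$
The sum runs over the thresholds $\tau$ of encoder 2, and $c_\tau^\pm$ are the columns on the two sides of $\tau$. Also, $f(\cdot\mid s)$ is the conditional density of $S_2$, and $m_\tau=(s+\tau)/(2+\sigma^2)$.

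At a single threshold, the sum tends to zero uniformly near $t_j$, and the first term tends to $2(u'-u)>0$. Thus $H$ is increasing there.

At a joint threshold, (S1) gives $A_1,B_1>0$. Along a further subsequence, $(s^\sigma-t_j^\sigma)/\sigma$ is either bounded or tends to $\pm\infty$. In the bounded case, the term of the sum belonging to threshold $j$ is at least a positive constant times $(A_1+B_1)/\sigma$, throughout the interval between $t_j^\sigma$ and $s^\sigma$. The other terms are bounded, so $H'>0$ on this interval. In the other two cases, $H(s^\sigma)$ tends to $A_1$ and to $-B_1$, respectively.

In every case the sign is as required, which is a contradiction. ∎

## Appendix D: Proof of Lemma 4

Put $X=x-t_j$ and $Y=y-t_j$, and suppress the argument $t_j$ in the costs. Factoring a difference of squares gives
$$c_1(y)c_2(x)-c_1(x)c_2(y)=-\Delta(Y-X)\big[2XY+(b_1+b_2)(X+Y)+2b_1b_2\big].$$
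The remaining terms of $A_1A_2-B_1B_2$ sum to
$$X^2\sum_{i=1}^2\big[c_i(u)-c_i(u')\big]+O(X)=2X^2\Psi(t_j,u,u')+O(X).$$
Dividing by $2X^2$ gives (3). ∎

## Appendix E: Proof of Theorem 2

(i) Let $\Pi_1$ be the orthogonal projection onto $\boldsymbol b_1^\perp$, and let $\Pi_2=I-\Pi_1$. Then $\Pi_i\boldsymbol b_i=\boldsymbol 0$ for $i=1,2$. Take $\boldsymbol Z_i=\Pi_i\boldsymbol S_i$ and
$$\boldsymbol U=(\Pi_1\boldsymbol Z_1+\Pi_2\boldsymbol Z_2)/(1+\sigma^2).$$
Encoder $i$ affects only $\Pi_i\boldsymbol U$. It has no bias in that subspace, and $\Pi_i\boldsymbol U=\mathbb E[\Pi_i\boldsymbol M\mid\boldsymbol S_i]$. Hence the policies form an equilibrium with the stated distortion.

(ii) A linear message is equivalent to $\Pi_i\boldsymbol S_i$ for some orthogonal projection $\Pi_i$. The error covariance and the action are
$$Q=\big(I+(\Pi_1+\Pi_2)/\sigma^2\big)^{-1},\qquad \boldsymbol U=Q(\Pi_1\boldsymbol S_1+\Pi_2\boldsymbol S_2)/\sigma^2 .$$

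Encoder $i$ may apply its policy to $\boldsymbol S_i+\alpha(\boldsymbol v+K\boldsymbol S_i)$, for any vector $\boldsymbol v$, matrix $K$ and small $\alpha$. This does not change the null sets of the message distribution. The first-order conditions at $\alpha=0$ are
$$\Pi_iQ\boldsymbol b_i=\boldsymbol 0,\qquad \Pi_iQ\,\mathbb E[\boldsymbol e\boldsymbol S_i^T]=0 .$$

Since $\mathbb E[\boldsymbol e\boldsymbol S_i^T]=Q(I-\Pi_i)$, we get $\Pi_iQ^2(I-\Pi_i)=0$. Thus $\Pi_i$ commutes with the symmetric matrix $Q^2$, and hence with $Q$ and $Q^{-1}$. It follows that $\Pi_1\Pi_2=\Pi_2\Pi_1$ and $\Pi_i\boldsymbol b_i=\boldsymbol 0$.

Now
$$\boldsymbol b_1^T(I-\Pi_1)(I-\Pi_2)\boldsymbol b_2=\boldsymbol b_1^T\boldsymbol b_2\ne0 .$$
The matrix $(I-\Pi_1)(I-\Pi_2)$ is the projection onto the common kernel of $\Pi_1$ and $\Pi_2$, so this kernel is nontrivial. On it, $Q$ is the identity. Therefore $D=\operatorname{tr}Q\ge1$. ∎

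## Appendix F: Proof of Theorem 3

If one bias is zero, apply Theorem 2(i). Otherwise, after replacing $M$ by $-M$ if necessary, we may assume $b_1>0$ and $b_2\ne0$. Put
$$\beta=\max\{b_1,|b_2|\},\qquad \beta_0=\min\{b_1,|b_2|\}.$$

We construct a labeling and a box $\mathcal T$ that satisfy Lemma 3. We first fix the core, then a large number $\Lambda$, and finally a large integer $\ell$. All estimates are uniform on $\mathcal T$. Constants in $O(\cdot)$ may depend on the biases and on the core, but not on $\Lambda$ or $\ell$.

We use one property of the Gaussian tail. Let $\tau\ge1$. Suppose that $\mathcal S\subset[\tau,\infty)$ is either an interval with left endpoint $\tau$ or a set containing $[\tau,\tau+1]$. Then
$$0<\mathbb E[M\mid M\in\mathcal S]-\tau\le2/\tau. \tag{4}$$
This follows from $\mathbb E[M\mid M\ge\tau]\le\tau+1/\tau$ and $\Pr(M\ge\tau+1)\le\frac12\Pr(M\ge\tau)$.

### F.1 The core

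For $t_1<\dots<t_k$, let $a_0(t),\dots,a_k(t)$ be the centroids of the resulting $k+1$ cells of the real line. Define
$$G_\nu(t)=\Psi(t_\nu,a_{\nu-1}(t),a_\nu(t)),\qquad \nu=1,\dots,k .$$
Choose $k$ so that the open set of vectors $t$ with quantization error below $\varepsilon$ is nonempty.

The map $G$ is real analytic on the connected set of ordered vectors, and its image has interior points. To see the latter, take $t_\nu=g_1+\dots+g_\nu$ with $g\in[R,2R]^k$. By (4), $G_\nu=g_\nu^2+O(R)$. For large $R$, the Poincaré–Miranda theorem shows that the image contains $(2R^2,3R^2)^k$.

By Sard's theorem, the Jacobian determinant $\det G'$ is not identically zero. Neither is any $G_\nu$. By analyticity, there is a vector $t^*$ with quantization error below $\varepsilon$ at which $G'(t^*)$ is invertible and every $G_\nu(t^*)$ is nonzero.

Choose $\rho>0$ so small that all vectors in the cube $t^*+[-\rho,\rho]^k$ are ordered and have error below $\varepsilon$, and that
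$$\pm\big[G'(t^*)^{-1}(G(t)-G(t^*))\big]_\nu>0\quad\text{on the face }t_\nu=t_\nu^*\pm\rho. \tag{5}$$

The core consists of $k+1$ bins with labels $(0,0),\dots,(k,k)$. Its coordinates are $t_1,\dots,t_k$, ranging over this cube. Put
$$\delta_\nu=G_\nu(t^*)/\Delta,\qquad d_\nu=|\delta_\nu|>0 .$$

### F.2 The middle part

This part has one block of nine bins for each $\nu=1,\dots,k$. Block $\nu$ uses five *private* labels $P_1,\dots,P_5$, each with a new row and a new column of its own.

It also uses the two corners of core threshold $\nu$, which we call $E$ and $E'$. If $\delta_\nu>0$, let $E=(\nu,\nu-1)$ and $E'=(\nu-1,\nu)$. If $\delta_\nu<0$, exchange them.

With $s_\nu=(5\nu-4)\Lambda$, the bins of block $\nu$ are as follows. The last two columns describe the threshold at the left end of each bin and are explained below.

| Label | Nominal left endpoint minus $s_\nu$ | Far label | Sign $\epsilon$ |
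|---|---|---|---|
| $P_1$ | $0$ | preceding label | $+$ |
| $P_2$ | $\Lambda$ | $P_1$ | $+$ |
| $P_3$ | $2\Lambda$ | $P_2$ | $+$ |
| $P_4$ | $3\Lambda$ | $P_3$ | $+$ |
| $E$ | $4\Lambda$ | $P_4$ | $+$ |
| $P_2$ | $4\Lambda+d_\nu/4$ | $P_2$ | $-$ |
| $P_5$ | $4\Lambda+d_\nu/2$ | $P_2$ | $+$ |
| $P_3$ | $4\Lambda+3d_\nu/4$ | $P_3$ | $-$ |
| $E'$ | $4\Lambda+d_\nu$ | $P_3$ | $+$ |

One more threshold, nominally at $s_{k+1}$, ends the last block. Its far label is the preceding $E'$, and its sign is $+$. It is followed by the first label $(R_0,C_0)$ of the tail, which also has a new row and a new column. We call these $9k+1$ thresholds *middle thresholds*. They are all joint.

The labels have the following adjacency property.

**(P)** Every middle threshold is adjacent to a private label or to $(R_0,C_0)$. Each of these labels has at most one neighbor whose row and column lie in $\{0,\dots,k\}$. No two labels are adjacent twice.

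Consequently, the corners of the middle thresholds are pairwise distinct, and none is a label of the core or of the middle part.

**Coordinates.** For the first middle threshold, let $v_j=t_j$ range over $\Lambda\pm\Lambda^{1/2}$. For every other middle threshold, let $v_j$ be $t_j$ minus the left endpoint of the first bin carrying its far label. Let it range over $\bar v_j\pm\Lambda^{-1/2}$, where $\bar v_j$ is its nominal value. Each $\bar v_j$ is of order $\Lambda$.

All middle thresholds are then within $O(\Lambda^{1/2})$ of their nominal positions. Their mutual distances are within $O(\Lambda^{-1/2})$ of the nominal ones. In particular, they are ordered for large $\Lambda$.

By (4), each action in the blocks is within $O(1/\Lambda)$ of the left endpoint of the first bin carrying its label. This has two consequences. First, at core threshold $\nu$,
$$y-x=\delta_\nu+O(\Lambda^{-1/2}),\qquad x-t_\nu\ge4\Lambda. \tag{6}$$
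Second, at a middle threshold, the adjacent label other than the far one has its action within $O(1)$ of the threshold. Therefore
$$\Psi(t_j,u,u')=\epsilon_j(v_j-\bar b)^2+O(1), \tag{7}$$
with $O(\Lambda)$ in place of $O(1)$ at the first middle threshold.

### F.3 The tail

Fix an integer $L\ge20\beta/\beta_0$, and introduce one more column $C_1$. The tail is a sequence of *runs*. A run consists of bins with a common column and distinct rows. Consecutive runs have different columns, and the threshold between them is called a *junction*.

A *fresh* bin is one for which a new row is introduced. Every run has at least $2L$ bins, and its first $L$ and last $L$ bins are fresh. There is one exception to the introduction of new rows: if $b_2>0$, the two fresh bins at a junction share their row.

- If $b_2>0$, each junction is single for encoder 2. The bin just before it has nominal length $2b_2$.
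- If $b_2<0$, each junction is joint, say from $(r,c)$ to $(r',c')$. We leave $(r',c)$ as a free corner.

All other thresholds inside the tail are single for encoder 1. Every bounded bin whose nominal length has not been specified has nominal length $2b_1$.

The runs come in four groups.

1. There is first a run of $\ell$ fresh bins in column $C_0$, starting with $(R_0,C_0)$.
2. For each middle threshold $j$, there is a run of $2L$ fresh bins in column $C_1$, followed by two runs in the columns of its two corners. Each of these two runs has the corner as its only non-fresh bin. We choose their order, and the number of fresh bins between the corners, so that the nominal value of $y-x$ is within $\beta$ of $\epsilon_j(\bar v_j-\bar b)^2/\Delta$. This is possible for large $\Lambda$, since the target is of order $\Lambda^2$ in absolute value and the distance can be adjusted in steps of $2b_1$.
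3. There is a run of $\ell$ fresh bins in column $C_1$.
4. Finally, there is one run for each column, beginning with $C_0$. Between its first $L$ and last $L$ bins, it lists every pair in that column that is neither used as a label elsewhere nor designated as a free corner.

All rows are determined before the lists in group 4 are filled in, so the definition is not circular. The result is a labeling in the sense of Definition 3, and each tail label occurs only once.

**Coordinates.** Put
$$\theta_h=\frac{2}{\Lambda+h\beta_0},\qquad \eta_h=\frac{5\beta}{\beta_0}\,\theta_h .$$
The coordinate attached to the right endpoint of the $h$th tail bin is the length of that bin. It ranges within $\eta_h$ of the nominal length. This completes the definition of $\mathcal T$.

For large $\Lambda$, we have $\eta_h\le\beta_0/2$, so all these lengths lie in $[3\beta_0/2,\,5\beta/2]$. By (4), the action of the $h$th bin exceeds its left endpoint by at most $\theta_h$.

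Let $T=2b_1\ell$, and let $\ell\to\infty$ with $\Lambda$ fixed. The accumulated length errors in groups 1–3 are $o(T)$. Thus group 1 ends at $T(1+o(1))$, all of group 2 lies at $T(1+o(1))$, and group 4 lies beyond $2T(1-o(1))$. The number of bins in group 2 does not depend on $\ell$, and their length errors tend to zero. Hence, for large $\ell$, every middle threshold satisfies
$$\big|y-x-\epsilon_j(\bar v_j-\bar b)^2/\Delta\big|\le2\beta. \tag{8}$$

**Separation.** Call an action *remote* from a bin or a threshold if it is at distance at least $20\beta$ from it. Two tail bins with the same row are more than $L$ positions apart, unless they meet at a junction. Two runs with the same column are separated by a whole run. A tail bin that shares a row or column with a core or middle label comes after group 1. These facts give the following property.

**(R)** Every action that an encoder can induce by deviating from a tail label is remote from the bin, except for:

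- the actions of the same run, for encoder 1;
- when $b_2>0$, the action across an adjacent junction, for encoder 2;
- when $b_2<0$, the free corner at the end of the run, for encoder 1, and the free corner at the left endpoint of the first bin of a run, for encoder 2.

On a bounded tail bin, the bin's own action costs at most $(7\beta/2)^2$, whereas a remote action costs at least $(19\beta)^2$.

### F.4 Conditions (a) and (b)

At core and middle thresholds, the corner actions are much farther away than $u$ and $u'$. Hence $A_2,B_2>0$ there.

At a core threshold, (3) and (6) give, as $\Lambda\to\infty$,
$$\frac{F_\nu}{2(x-t_\nu)^2}=G_\nu(t)-G_\nu(t^*)+o(1).$$
This estimate does not involve $\ell$. We divide the core components of $F$ by these positive factors and multiply the resulting vector by $G'(t^*)^{-1}$. By (5), it has the required signs.

At a middle threshold, (3), (7) and (8) give, for large $\ell$,
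$$\frac{\epsilon_jF_j}{2(x-t_j)^2}=(v_j-\bar b)^2-(\bar v_j-\bar b)^2+O(1).$$
On the two faces, the difference of squares has the required sign and is of order $\Lambda^{1/2}$. At the first middle threshold, it is of order $\Lambda^{3/2}$ and the error is $O(\Lambda)$. So $\epsilon_jF_j$ has the required signs for large $\Lambda$.

Now consider the right endpoint of the $h$th tail bin, and let $v$ be the length of that bin. Let $e,e'\in(0,\theta_h]$ be the distances of $u,u'$ from the left endpoints of their bins. If the threshold is single for encoder $i$, then (2) gives
$$F_j=(u'-u)(v-2b_i-e-e').$$
This has the required signs because $\eta_h>2\theta_h$.

At a joint junction, we have $b_2<0$ and $x=t_j$, so
$$B_1=(v-e)(2b_1-v+e),\qquad A_2=e'(2|b_2|-e')\in(0,2\beta\theta_h).$$
The action $y$ is remote from $t_j$, which gives $A_1,B_2>0$ and $A_1/B_2<2$. Thus (a) holds. Moreover,
$$F_j/B_2=(A_1/B_2)A_2-B_1,\qquad 0<(A_1/B_2)A_2<4\beta\theta_h .$$
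At $v=2b_1+\eta_h$, we have $B_1<0$, so $F_j>0$. At $v=2b_1-\eta_h$, we have $B_1\ge b_1\eta_h\ge5\beta\theta_h$, so $F_j<0$. This proves (b).

### F.5 Condition (c)

Let $F(t)=0$. Call a pair *early* if it is a label in the core, in the middle part, or in group 1. Every other pair has an action of at least $T(1-o(1))$. No label in group 1 shares a row or a column with a core or middle label.

**(S1) in the core and the middle part.** There are three kinds of labels.

- A core label has action $O(1)$, and its bin lies to the left of $\Lambda+o(\Lambda)$. Every deviation gives an action of at least $5\Lambda-o(\Lambda)$. By (2), it suffices to compare costs at the right endpoint of the bin, where the inequality is clear.
- A private label has its action within $4\Lambda$ of its bins. Every deviation gives a pair that is not early.
- The labels $E$ and $E'$ have their actions within $\Lambda+o(\Lambda)$ of their bins, and they share neither a row nor a column. Every deviation gives a core label, a label of another block, or a pair that is not early. Its action is at distance at least $4\Lambda-o(\Lambda)$ from the bin.

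Thus (S1) holds in each case.

**(S1) in the tail.** On the last, unbounded bin, the bin's own action is the largest of all actions. By (2), it suffices to check its left endpoint. Hence remote actions are strictly worse on every tail bin, and only the exceptions in (R) remain.

Within a run, the actions increase, and encoder 1 is indifferent between consecutive actions at the threshold between them. By (2), each action is strictly best on its own bin among the actions of the run, apart from the permitted ties. The same argument applies to encoder 2 at a junction when $b_2>0$.

At a joint junction, $F_j=0$ and $A_1,A_2,B_2>0$ imply $B_1>0$. Since $u<x<u'$, (2) shows that encoder 1 strictly prefers $u$ to $x$ for all $m\le t_j$. Likewise, encoder 2 strictly prefers $u'$ to $x$ for all $m\ge t_j$. This covers the remaining exceptions.

**(S2) at core thresholds.** At threshold $\nu$, let $\tilde r\notin\{\nu-1,\nu\}$. At least one of $(\tilde r,\nu-1)$ and $(\tilde r,\nu)$ is not early. If it is $(\tilde r,\nu)$, then row $\tilde r$ is strictly worse than row $\nu-1$ in column $\nu$, since $T$ is much larger than $k\Lambda$. It is also strictly worse in column $\nu-1$, by (S1). The other case, and the case of encoder 2, are symmetric.

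**(S2) at middle thresholds.** A third message of either encoder forms two pairs with the two messages of the other encoder.

Suppose that neither pair is early. Then the expected cost of the third message is at least $T^2(1-o(1))$. Both corner actions are $T(1+o(1))$, so the expected costs of the two prescribed messages sum to $T^2(1+o(1))$ for every $p$. The better of them is therefore strictly better than the third message.

Suppose instead that one pair is early. Then the other pair is a label in group 4. To see this, note that there are only two possibilities.

- The early pair has its row and column in $\{0,\dots,k\}$. The other pair then combines an index in $\{0,\dots,k\}$ with a row or column of a private label or of $(R_0,C_0)$. By (P), it is not a corner, since the deviating message is a third message. So it is placed in group 4.
- The threshold is the last middle threshold, and the early pair is a later bin of group 1. The other pair then has the row of that bin and a column in $\{0,\dots,k\}$. Such a pair is also placed in group 4.

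Compare the third message with the prescribed message that gives an adjacent label in the case where the third message gives the early pair. In that case, the third message is strictly worse by (S1). In the other case, its action is at least $2T(1-o(1))$, whereas the prescribed message gives a corner at $T(1+o(1))$. So the third message is strictly worse for every $p$.

**(S2) at joint junctions.** For encoder 2, a third column gives a remote action in both rows $r$ and $r'$. It is therefore strictly worse than column $c$, which gives $u$ or $x$.

For encoder 1, compare a third row with $r'$. In column $c'$, it is strictly worse by (S1). In column $c$, its action is either remote or belongs to an earlier bin of the same run. In the latter case, the action lies more than $2b_1$ below $t_j$. In both cases, the cost exceeds $b_1^2=c_1(t_j,x)$. This proves (c).

### F.6 The distortion

Lemma 3 now gives a Nash equilibrium for every sufficiently small $\sigma$. Consider the decoding rule that takes the action $a_\nu(t_1,\dots,t_k)$ on receiving $(\nu,\nu)$ with $\nu<k$, and the action $a_k(t_1,\dots,t_k)$ otherwise.

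As $\sigma\to0$, the cost of this rule converges uniformly to the quantization error of $(t_1,\dots,t_k)$. The maximum of that error over the cube in Section F.1 is below $\varepsilon$. The equilibrium decoder does at least as well, which proves the theorem. ∎

## Appendix G: Proofs of Theorem 4 and Corollary 1

If all biases equal the same nonzero vector, Theorem 1 rules out almost full revelation. If they are all zero, apply Theorem 2(i) and let the remaining encoders be ignored.

Otherwise, renumber the encoders so that $\boldsymbol b_1\ne\boldsymbol b_2$. By Lemma 2, the game splits into $n$ scalar games, each with two different biases. Applying Theorem 3 to each with $\varepsilon/n$ gives $D^*(\sigma)<\varepsilon$ for all sufficiently small $\sigma$. This proves Theorem 4.

For Corollary 1, use the given eigenbasis in the proof of Lemma 2. The coordinates are again independent, and the two biases differ in each of them. Dividing each coordinate by its standard deviation gives a scalar game covered by Theorem 3. ∎
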